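\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Extended obstruction-flat ALE metrics]{Improved ALE order for extended obstruction-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ache and Viaclovsky proved that a scalar-flat ALE metric of even dimension $n$ whose $k$th extended obstruction tensor vanishes is ALE of order $n-2k$. We show that this order is not optimal for any $k\ge2$ with $n>2k+2$. It can be raised to $n-2k+1$, and to $n-2k+2$ when the group at infinity has even order; the latter is sharp for $k=2$. For $k=1$ and $n\geq5$ the metric is conformal to one of order $n$. We allow odd dimensions and assume only $C^0$ convergence at infinity. Without any hypothesis on the scalar curvature, we show that a metric of order $0$ is conformal near infinity to one of every order below $n-2k$.
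\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We begin by fixing the asymptotic conditions. Throughout, $n\ge4$, $r=|x|$, and $E=\{r>r_0\}\subset\R^n$, where $r_0$ is enlarged whenever convenient. The notation $f=O(r^s)$ means that $|\partial^jf|\le C_jr^{s-j}$ for every $j\geq0$, and $o(r^s)$ includes derivatives in the same way.

\begin{definition}
Let $(M^n,g)$ be smooth and complete with finitely many ends. Suppose that each end can be identified with $E/\Gamma$, for a finite group $\Gamma\subset SO(n)$ acting freely on the sphere, and let $g_{ij}$ be the components of the lifted metric. The end is \emph{ALE of order} $\tau>0$ if the identification can be chosen with $g_{ij}-\delta_{ij}=O(r^{-\tau})$, and \emph{ALE of order} $0$ if it can be chosen with $g_{ij}-\delta_{ij}=o(1)$. It is \emph{$C^0$-ALE} if merely $g_{ij}\to\delta_{ij}$ uniformly as $r\to\infty$, with no condition on derivatives. We apply the same terms to $(M,g)$ when they hold on every end.
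\end{definition}

A curvature equation often forces a definite ALE order. For Ricci-flat metrics the order is $n$, by work of Bando--Kasue--Nakajima \cite{BKN} and Cheeger--Tian \cite{CT}. In dimension $4$, Tian--Viaclovsky \cite{TV} obtained every order below $2$ for scalar-flat metrics which are anti-self-dual or have harmonic curvature, and Streets \cite{St} treated scalar-flat Bach-flat metrics. Chen \cite{Ch} obtained order $n-2$ for scalar-flat metrics which are K\"ahler or have harmonic curvature. Recently You \cite{Yo} identified the leading term of the metric in the setting of \cite{TV}. The work closest to ours is that of Ache--Viaclovsky \cite{AV} on higher order equations, which we describe next.

\subsection{The obstruction tensors}
Let $A=\frac1{n-2}\big(Ric-\frac{R}{2(n-1)}g\big)$ be the Schouten tensor, $W$ the Weyl tensor, and let
\begin{align}\label{bach}
C_{jli}=\nabla_iA_{jl}-\nabla_lA_{ji},\qquad B_{jl}=\nabla^iC_{jli}+A^{pq}W_{jplq}
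\end{align}
be the Cotton and Bach tensors. We write $\cN_m$ for a universal linear combination of contractions of products $\nabla^{j_1}Rm\otimes\dots\otimes\nabla^{j_p}Rm$ with $p\ge m$. By scaling, all terms in any of our identities have the same \emph{weight} $\sum(j_i+2)$.

Graham's \emph{extended obstruction tensors} $\Omega^{(k)}$ \cite{Gr} are trace-free symmetric $2$-tensors, defined for all $k\ge1$ if $n$ is odd and for $n>2k+2$ if $n$ is even. The first is $\Omega^{(1)}=B/(4-n)$, and the general definition is recalled in Section~\ref{nonlin}. They vanish for Einstein metrics and for locally conformally flat metrics. As in \cite{AV}, when $n=2k+2$ we let $\Omega^{(k)}$ denote the conformally invariant ambient obstruction tensor of Fefferman--Graham \cite{FG}. In each case $\Omega^{(k)}$ is a nonzero multiple of $\Delta^{k-1}B$ modulo $\cN_2$. Hence a scalar-flat $\Omega^{(k)}$-flat metric satisfies a system of the form
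\begin{align}\label{system}
R=0,\qquad \Delta^kRic=\cN_2 .
\end{align}

Ache and Viaclovsky proved that if $n$ is even and $1\le k\le\frac n2-1$, then a scalar-flat $\Omega^{(k)}$-flat metric which is ALE of order $0$ is ALE of order $n-2k$ \cite[Theorem 1.2]{AV}. This is the rate dictated by the linearized equation, and it is described there as optimal. We know of no later improvement. Our main result is that solutions of the nonlinear equation decay faster.

\begin{theorem}\label{main}
Let $k\ge2$ and $n>2k+2$. Let $(M^n,g)$ be scalar-flat, $\Omega^{(k)}$-flat and $C^0$-ALE, and consider an end with group $\Gamma$.
\begin{enumerate}
\item The end is ALE of order $n-2k+1$.
\item If $|\Gamma|$ is even, the end is ALE of order $n-2k+2$.
\item If $n$ is even and the lifted metric is $SU(n/2)$-invariant in the given coordinates, the end is ALE of order $n-2\lfloor k/2\rfloor$.
\end{enumerate}
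\end{theorem}

These are special cases of Theorem \ref{general}. For $k=1$ the order $n-2$ cannot be raised, but the first two terms of the expansion turn out to be purely conformal.

\begin{theorem}\label{bachthm}
Let $n\geq5$, and let $(M^n,g)$ be scalar-flat, Bach-flat and $C^0$-ALE. Then each end has coordinates in which
\begin{align}\label{bachexp}
g_{ij}=\Big(1+\frac{a}{r^{n-2}}+\frac{\langle b,x\rangle}{r^n}\Big)\delta_{ij}+O(r^{-n}),
\end{align}
with $a\in\R$ and $b\in\R^n$, and $b=0$ if $\Gamma$ is nontrivial. In particular, $g$ is conformal to a metric which is ALE of order $n$, and $W=O(r^{-n-2})$.
\end{theorem}

\begin{remark}\label{examples}
The Schwarzschild metric $(1+r^{2-n})^{4/(n-2)}|dx|^2$ on $(\R^n\setminus\{0\})/\Gamma$ is complete, scalar-flat and $\Omega^{(k)}$-flat for every $k$, and its curvature is comparable to $r^{-n}$. So no order above $n-2$ can hold in general. Thus part (2) of Theorem \ref{main} is sharp for $k=2$, and part (3) is sharp for $k=2,3$. In even dimensions the remainder in \eqref{bachexp} is sharp, since Calabi's Ricci-flat metrics \cite{Ca} have $|W|$ comparable to $r^{-n-2}$. Finally, the conformal blow-up of $\mathbb{CP}^{n/2}$ by a Green's function is scalar-flat and obstruction-flat \cite[Remark 1.3]{AV}, and has $|W|$ comparable to $r^{-4}$.
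\end{remark}

These examples and Theorem \ref{main} give the following.

\begin{corollary}
Let $n$ be even and $1\le k\le\frac n2-1$. The order $n-2k$ in \cite[Theorem~1.2]{AV} is best possible if and only if $k=1$ or $k=\frac n2-1$.
\end{corollary}

The gain comes from the fact that the equation $\Omega^{(k)}=0$ is overdetermined when $n>2k+2$. For $k=1$ this is visible in the known identity
\begin{align}\label{divbach}
\nabla^jB_{ij}=(n-4)A^{jl}C_{jli},
\end{align}
see \cite[Section 2]{Gr} and also \cite{AW}. In Section \ref{nonlin} we compute the quadratic part of $\dv\Omega^{(k)}$ for all $k$. It must vanish on the leading term of the curvature at infinity. We show that its radial component has positive mean on the slowest solutions of the linearized equation, so those solutions cannot occur as leading terms.

Like \cite{BKN,Ch}, we estimate the curvature first and construct the final coordinates afterwards. The leading term is extracted by blowing down along P\'olya peaks, a device from value distribution theory \cite{DS} recalled in the Appendix. This takes the place of the modified divergence-free gauge and the three annulus lemma used in \cite{CT,AV}.

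\begin{remark}
We do not know whether the order is $n-2$ for every $k$ with $n>2k+2$. For $k\geq2$ our results fall short of this, except in the sharp cases listed in Remark~\ref{examples}. Remark \ref{limit} explains where the method stops.
\end{remark}

\subsection{Metrics which are not scalar-flat}
Every conformally flat metric is $\Omega^{(k)}$-flat. Without a condition on the scalar curvature one can therefore only hope to control the conformal class. This can be done, even though the extended tensors are not conformally invariant.

\begin{theorem}\label{conf}
Let $n\ge4$ and $1\le k<\frac n2$. Let $(M^n,g)$ be $\Omega^{(k)}$-flat and ALE of order $0$. Near infinity on each end, $g$ is conformal to a scalar-flat metric $\hat g$ which is ALE of every order $\tau<n-2k$. The order $n-2k$ is attained if $n=2k+2$, or if $g$ is ALE of some positive order, or if $g$ is scalar-flat. In the last case one can take $\hat g=g$, and it suffices that $g$ be $C^0$-ALE.
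\end{theorem}

\section{Linearized equations}\label{lin}
In this section all operators are Euclidean. We write $\Delta_0$ for the Euclidean Laplacian and $(\dv T)_i=\partial_jT_{ji}$.

Let $\cP_d$ be the space of homogeneous polynomials $p(\xi)$ of degree $d$ on $\R^n$, with values in the trace-free symmetric matrices, such that $p(\xi)\xi=0$. For a subgroup $G\subset O(n)$, let $d(G)$ be the least $d$ for which there is a $G$-equivariant $p\in\cP_d$ with $\dv p\ne0$. Put $d(G)=\infty$ if there is none.

\begin{lemma}\label{poly}
We have $\cP_0=\cP_1=0$, and $d(G)\geq3$ for every $G$. If $-I\in G$, then $d(G)\geq4$. If $n\geq6$ is even and $G\supset SU(n/2)$, then $d(G)=\infty$.
\end{lemma}

\begin{proof}
Clearly $\cP_0=0$. The coefficients of an element $p_{ijl}\xi_l$ of $\cP_1$ are symmetric in $i,j$ and skew in $j,l$, so they vanish.

Let $p\in\cP_d$ and $\psi=\dv p$. The divergence and the Laplacian of $p(\xi)\xi=0$ give
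\begin{align*}
\langle\psi,\xi\rangle=0,\qquad 2\psi=-(\Delta_0p)\xi .
\end{align*}
For $d=2$, the linear map $\psi$ is thus both skew and symmetric, so $\psi=0$. If $-I\in G$, there are no nonzero equivariant $p$ of odd degree.

If $G\supset SU(n/2)$ with $n\geq 6$, the stabilizer of $\xi\neq0$ in $SU(n/2)$ fixes only the complex line through $\xi$. Hence $\psi=c\sqrt{-1}\,\xi$ on the unit sphere, with $c$ a real constant. The vector field $p(\xi)(\sqrt{-1}\,\xi)$ is tangent to the sphere and has divergence $\langle\psi,\sqrt{-1}\,\xi\rangle$. Integrating over the unit ball gives $c=0$.
\end{proof}

\begin{definition}
A \emph{curvature field of degree} $-\beta$ is a smooth map $\cR$ from $\R^n\setminus\{0\}$ to the algebraic curvature tensors which is homogeneous of degree $-\beta$, has zero scalar contraction, and satisfies the Euclidean second Bianchi identity. We denote its Schouten tensor by $P=\frac1{n-2}Ric(\cR)$.
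\end{definition}

For fixed $p,q$, the $2$-form $\cR_{ijpq}$ is closed. Setting $a_{jpq}=x^i\cR_{ijpq}$, Cartan's formula gives
\begin{align}\label{cartan}
\partial_ia_{jpq}-\partial_ja_{ipq}=(2-\beta)\cR_{ijpq}.
\end{align}
The next lemma is a curvature version of the linear fact behind the order $n$ in \cite{CT}.

\begin{lemma}\label{ricflat}
A curvature field of degree $-\beta$ with $2\le\beta<n+2$ and $P=0$ is zero.
\end{lemma}

\begin{proof}
Suppose $\cR\neq0$. By the Bianchi identity, $\cR$ is divergence-free and harmonic. Therefore $a$ and $h_{jq}=x^ix^p\cR_{ijpq}$ are harmonic. A homogeneous harmonic function of negative degree has the form $r^{2-n-2\ell}H_\ell$, with $H_\ell$ a harmonic polynomial of degree $\ell$. We apply this to $\cR$, $a$ and $h$ in turn.

For $\cR$ the case $\ell=0$ is excluded by the divergence condition, so $\beta\geq n-1>2$. Then $a\ne0$ by \eqref{cartan}. As $x^ja_{jpq}=0$, we have $\ell\geq1$ for $a$, so $\beta\geq n>3$. By \eqref{cartan} and the first Bianchi identity,
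\begin{align*}
\partial_ph_{jq}-\partial_qh_{jp}=(3-\beta)a_{jpq},
\end{align*}
so $h\ne0$. Since $h$ is symmetric and trace-free with $hx=0$, its polynomial $H_\ell$ lies in $\cP_\ell$. Thus $\ell\geq2$ and $\beta\geq n+2$, a contradiction.
\end{proof}

The following refines \cite[Proposition 2.2]{AV} by identifying the radial components.

\begin{proposition}\label{modes}
Let $2k<n$, and let $\cR\ne0$ be a curvature field of degree $-\beta$ with $2\le\beta<n$ and $\Delta_0^kP=0$. Then $P\neq0$, the number $d=\beta+2k-n$ is an integer with $d\geq2$, and
\begin{align*}
P=p(\partial)\,r^{2k-n}\quad\text{for some }p\in\cP_d .
\end{align*}
If $\cR$ is $G$-invariant and $d<d(G)$, then $Px=0$.
\end{proposition}

\begin{proof}
Lemma \ref{ricflat} gives $P\ne0$. As $\beta<n$, the field $\cR$ is locally integrable on $\R^n$. A distribution supported at the origin and homogeneous of degree greater than $-n$ vanishes. So the second Bianchi identity holds in the sense of distributions on $\R^n$: for $\beta=2$ this is immediate, and for $\beta>2$ it follows because \eqref{cartan} holds in that sense. Contracting, $\dv P=0$ on $\R^n$.

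The distribution $\Delta_0^kP$ is supported at the origin and is homogeneous of degree $-n-d$. It is nonzero, since a tempered polyharmonic distribution is a polynomial. The function $\Phi=r^{2k-n}$ is a nonzero multiple of a fundamental solution of $\Delta_0^k$. Hence $d$ is a nonnegative integer, and $\Delta_0^kP=p(\partial)\Delta_0^k\Phi$ for a unique homogeneous polynomial $p\neq0$ of degree $d$. The difference $P-p(\partial)\Phi$ is a polynomial of negative degree, so it is zero. From $\tr P=0$ and $\dv P=0$ we get $p\in\cP_d$, whence $d\geq2$.

If $\cR$ is $G$-invariant, then $p$ is equivariant by uniqueness. Away from the origin $x\Phi$ is a gradient, so $p_{ij}(\partial)(x_j\Phi)=0$. By the Leibniz rule, $Px=-(\dv p)(\partial)\Phi$. This vanishes if $d<d(G)$.
\end{proof}

\section{Nonlinear terms in the divergence of $\Omega^{(k)}$}\label{nonlin}
In this section $n>2k+2$ and $m=k+1$. For a symmetric $2$-tensor $P$ on a Riemannian manifold, define
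\begin{align}\label{Udef}
U_1=P,\qquad U_{a+1}=\frac{\Delta U_a}{(a+1)(2a+2-n)}\quad(1\le a<k),
\end{align}
and
\begin{align}\label{Qdef}
Q_k(P)_i=\sum_{\substack{a+b=m\\ a,b\geq1}}\Big(\kappa_{ab}\,U_a^{jl}\nabla_i(U_b)_{jl}+\mu_{ab}\,U_a^{jl}\nabla_j(U_b)_{li}\Big),
\end{align}
where $\kappa_{ab}=a(a-1)-ab$ and $\mu_{ab}=ab+b(b-1)-a(a-1)$.

\begin{proposition}\label{divprop}
If $g$ is scalar-flat, then $\dv\Omega^{(k)}=(k-1)!\,Q_k(A)+\cN_3$.
\end{proposition}

\begin{proof}
We first collect what we need from \cite[Chapters 3 and 6]{FG} and \cite[Section 2]{Gr}. The ambient metric is $\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$, where $g_\rho=g+2\rho A+\cdots$. The Taylor coefficients of $g_\rho$ of orders $1,\dots,k+1$ are of the form $\cN_1$. Let a prime denote $\partial_\rho$, put $S=\frac12g_\rho^{-1}g_\rho'$, and let $\nabla^\rho$ be the connection of $g_\rho$. The vanishing of $Ric(\tilde g)$ to the relevant order says that
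\begin{align}
\tr S'+\tr S^2&=0 \mod\rho^{k},\label{ray}\\
\nabla^\rho_jS^j{}_i-\partial_i\tr S&=0\mod\rho^{k+1},\label{cod}
\end{align}
and that, modulo $\rho^{k+1}$,
\begin{align}\label{tang}
\rho\big(g_\rho''-g_\rho'g_\rho^{-1}g_\rho'+(\tr S)g_\rho'\big)-\tfrac{n-2}2g_\rho'-(\tr S)g_\rho+Ric(g_\rho)=0 .
\end{align}
With the index $\infty$ standing for $\partial_\rho$, the tensor $\Omega^{(a)}_{ij}$ is by definition $\tilde R_{\infty ij\infty,\infty\cdots\infty}$, with $a-1$ covariant derivatives, evaluated at $\rho=0$, $t=1$. At $t=1$ one has
\begin{align*}
g_\rho^{il}\tilde R_{\infty lj\infty}=(S'+S^2)^i{}_j,\qquad
\tilde\nabla_{\partial_\rho}\partial_\rho=0,\qquad \tilde\nabla_{\partial_\rho}\partial_i=S^j{}_i\partial_j .
\end{align*}

Now solve $J'=JS$ with $J(0)=I$. The frame $J^{-1}\partial_i$ is parallel along the $\rho$-lines, so $\Omega^{(a)}$ is the derivative of order $a-1$ of $J(S'+S^2)J^{-1}$ at $\rho=0$. Identify $2$-tensors with endomorphisms using $g$, and put
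\begin{align*}
u=\rho A+\sum_{a=1}^k\frac{\rho^{a+1}}{(a+1)!}\Omega^{(a)} .
\end{align*}
Then $\tr u=0$, and $S'+S^2=J^{-1}u''J$ modulo $\rho^k$. It follows that, coefficient by coefficient and modulo $\rho^{k+1}$,
\begin{align*}
S=u'+\cN_2,\qquad J=I+u+\cN_2,\qquad g_\rho=g+2u+\cN_2 .
\end{align*}
Substituting these back gives
\begin{align}\label{Sprime}
S'=u''+u''u-uu''-(u')^2+\cN_3\mod\rho^k .
\end{align}
By \eqref{cod}, $\dv u=\cN_2$. Hence $Ric(g_\rho)=Ric(g)-\Delta u+\cN_2$, and \eqref{tang} becomes
\begin{align*}
2\rho u''-(n-2)u'+Ric(g)-\Delta u=\cN_2\mod\rho^{k+1}.
\end{align*}
So for $1\le a\le k$ the coefficient of $\rho^a$ in $u$ is $U_a+\cN_2$, with $U_a$ given by \eqref{Udef} for $P=A$.

The difference tensor of $\nabla^\rho$ and $\nabla$ is $\nabla_ju^l{}_i+\nabla_iu^l{}_j-\nabla^lu_{ij}+\cN_2$. As $\tr u=0$, equation \eqref{cod} reads
\begin{align*}
\nabla_jS^j{}_i-\langle u',\nabla_iu\rangle=\partial_i\tr S+\cN_3\mod\rho^{k+1}.
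\end{align*}
Differentiate in $\rho$, and use \eqref{ray}, \eqref{Sprime} and $\dv u=\cN_2$. Modulo $\rho^k$, the result is
\begin{align*}
(\dv u'')_i={}&\langle u'',\nabla_iu\rangle-\langle u',\nabla_iu'\rangle\\
&+(u')^{jl}\nabla_ju'_{li}+u^{jl}\nabla_ju''_{li}-(u'')^{jl}\nabla_ju_{li}+\cN_3 .
\end{align*}
The coefficient of $\rho^{k-1}$ is the desired identity.
\end{proof}

For $k=1$ this agrees with \eqref{divbach}. For $k=2$ it says that
\begin{align*}
(\dv\Omega^{(2)})_i=A^{jl}\big(2\nabla_j\Omega^{(1)}_{li}-\nabla_i\Omega^{(1)}_{jl}\big)+\cN_3 .
\end{align*}

\subsection{Positivity on tangential solutions}
We now evaluate $Q_k$ in the Euclidean metric. The following is the key step in the proof of Theorem \ref{main}.

\begin{proposition}\label{positive}
Let $P\ne0$ be a smooth trace-free, divergence-free symmetric $2$-tensor on $\R^n\setminus\{0\}$ with $\Delta_0^kP=0$ and $Px=0$. Suppose that $P$ is homogeneous of degree $-\tau-2$, where $n-2k\le\tau<n-2\lfloor k/2\rfloor$. Then
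\begin{align*}
\int_{S^{n-1}}x^iQ_k(P)_i>0 .
\end{align*}
\end{proposition}

\begin{proof}
The class of trace-free, divergence-free tensors $T$ with $Tx=0$ is preserved by multiplication by $r^2$. It is also preserved by $\Delta_0$, because $\Delta_0(Tx)=(\Delta_0T)x+2\dv T$. In particular $U_bx=0$, and so
\begin{align*}
x^i\partial_iU_b=-(\tau+2b)U_b,\qquad x^i\partial_j(U_b)_{li}=-(U_b)_{jl}.
\end{align*}
Insert these in \eqref{Qdef} and symmetrize in $a$ and $b$. Writing $b=m-a$ from now on, we obtain
\begin{align}\label{radial}
x^iQ_k(P)_i=\sum_{a=1}^k\gamma_a\langle U_a,U_b\rangle,\qquad \gamma_a=ab+\frac\tau2\big(m-(a-b)^2\big).
\end{align}
The coefficients $\gamma_a$ need not all be positive, so we must compare the sizes of the $U_a$.

Write $P=r^{-\tau-2}\sum_\ell Y_\ell$, where the Cartesian components of $Y_\ell$ are spherical harmonics of degree $\ell$. We have
\begin{align}\label{sph}
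\Delta_0(r^{-s}Y_\ell)=(s+\ell)(s+2-n-\ell)\,r^{-s-2}Y_\ell .
\end{align}
Since $\Delta_0^kP=0$, whenever $Y_\ell\ne0$ the number $j=\frac12(\ell+n-2-\tau)$ belongs to $\{1,\dots,k\}$. Thus the sum is finite. Its terms are eigenvectors of $r^2\Delta_0$ with distinct eigenvalues, so each lies in the class above. Therefore $r^\ell Y_\ell\in\cP_\ell$, and $\ell\geq2$ by Lemma \ref{poly}. Consequently $2j\geq n-\tau>2\lfloor k/2\rfloor$, that is,
\begin{align}\label{jlarge}
j\geq\lceil m/2\rceil .
\end{align}
By orthogonality of spherical harmonics in \eqref{radial}, we may assume that only one $\ell$ occurs.

Put $\nu=\frac n2-1$ and $e=\nu-j$. Then $\nu>k$, $e>0$ and $\tau-e=\frac12(\tau+\ell)>0$. By \eqref{Udef} and \eqref{sph}, $U_a=c_ar^{-\tau-2a}Y_\ell$, where $c_1=1$ and
\begin{align}\label{theta}
c_{a+1}=\frac{2(\tau+a)}{a+1}\,\theta_a\,c_a,\qquad
\theta_a=\frac{(\tau+a-e)(j-a)}{(\tau+a)(\nu-a)}=1-\frac{e(\tau+j)}{(\tau+a)(\nu-a)} .
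\end{align}
We must show that $\sum_{a=1}^k\gamma_ac_ac_b>0$.

Let $F(z)=(1-z)^{-\tau}=\sum t_az^a$, so that $t_a>0$ and $(a+1)t_{a+1}=(\tau+a)t_a$. The coefficient of $z^{m-2}$ in the identity $(1+\tau)(F')^2-\tau FF''=0$ gives
\begin{align}\label{meanzero}
\sum_{a=0}^m\gamma_a\,t_at_b=0 .
\end{align}
Define $w_a$ by $c_a=2^at_aw_a$ for $1\le a\le k$, put $w_0=w_m=0$, and let $\pi_a=w_aw_b$. By \eqref{theta}, $w_{a+1}=\theta_aw_a$ for $1\le a<k$. So $w_a>0$ for $1\le a\le j$, and $w_a=0$ otherwise.

We claim that $\pi_{a+1}\le\pi_a$ for $\frac m2\le a<m$. If $a\geq j$, then $\pi_{a+1}=0$. If $a<j$, then $1\le b-1<a$ and $\pi_{a+1}/\pi_a=\theta_a/\theta_{b-1}$. Since $\tau\geq n-2k>\nu-k$,
\begin{align*}
(\tau+a)(\nu-a)-(\tau+b-1)(\nu-b+1)=(a-b+1)(\nu-k-\tau)<0 .
\end{align*}
Hence $0<\theta_a<\theta_{b-1}$ by \eqref{theta}, which proves the claim.

Thus $\pi_a$ is a nonincreasing function of $|a-b|$. It is not constant, since $\pi_m=0$ while $\pi_{\lceil m/2\rceil}>0$ by \eqref{jlarge}. On the other hand, $\gamma_a$ is a strictly decreasing function of $|a-b|$. With $\sigma_a=t_at_b$, equation \eqref{meanzero} yields
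\begin{align*}
\Big(\sum_{a=0}^m\sigma_a\Big)\Big(\sum_{a=0}^m\gamma_a\pi_a\sigma_a\Big)
=\frac12\sum_{a,a'=0}^m(\gamma_a-\gamma_{a'})(\pi_a-\pi_{a'})\sigma_a\sigma_{a'}>0 .
\end{align*}
As $\sum\gamma_ac_ac_b=2^m\sum\gamma_a\pi_a\sigma_a$, the proof is complete.
\end{proof}

\begin{remark}\label{limit}
Neither the upper bound on $\tau$ nor the condition $Px=0$ can be dropped. If $k\geq2$, $\ell=2$ and $j=\lfloor k/2\rfloor$, every product in \eqref{Qdef} vanishes. For the second condition, take $k=2$, a nonzero harmonic quadratic vector field $\psi$ with $\langle\psi,\xi\rangle=0$, and
\begin{align*}
p_{ij}=|\xi|^2(\partial_i\psi_j+\partial_j\psi_i)-\xi_i\psi_j-\xi_j\psi_i\in\cP_3 .
\end{align*}
A direct computation, not used below, shows that the integral is negative for $P=p(\partial)r^{4-n}$. To go further one would need more than the mean of the radial component of $Q_k$.
\end{remark}

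\section{Existence of coordinates at infinity}\label{coords}
This section contains three analytic lemmas of a standard nature. From now on $g$ is a $\Gamma$-invariant metric on $E$, and $g^\lambda=g_{ij}(\lambda x)\,dx^idx^j$ denotes its rescaling. The Bianchi identity gives
\begin{align}\label{lich}
\Delta Rm=L(\nabla^2Ric)+Rm*Rm,
\end{align}
where $L$ is a universal linear map and $*$ denotes a linear combination of contractions. The first lemma uses a blow-up argument in the manner of \cite{An}.

\begin{lemma}\label{c0}
Suppose that $g$ satisfies \eqref{system} and that $g_{ij}\to\delta_{ij}$ uniformly. Then $g$ is ALE of order $0$, after a change of coordinates which commutes with every orthogonal map preserving $g$.
\end{lemma}

\begin{proof}
By \eqref{system} and \eqref{lich}, $\Delta^{k+1}Rm=\cN_2$, and the right side involves at most $2k$ derivatives of $Rm$. Put $q=\sum_{j\le2k+1}|\nabla^jRm|^{1/(j+2)}$.

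Consider a solution with $q\le2$ on a Euclidean ball of fixed radius, on which the metric is $2$-bi-Lipschitz to the Euclidean one. In the interior, the injectivity radius is bounded below \cite{CGT}, and there are harmonic charts of definite size with $C^{2k+2,\alpha}$ bounds on the metric. Apply Schauder estimates alternately to the equation for $Rm$ and to the Ricci equation for the metric. This bounds all derivatives of the metric in these charts. A sequence of such solutions therefore subconverges smoothly near the center. If the bi-Lipschitz constants tend to $1$, the limit is locally isometric to $\R^n$ as a metric space, so it is flat.

We claim that $rq\to0$. Otherwise $|x_i'|\,q(x_i')\geq4c>0$ for some $x_i'\to\infty$. Let $x_i$ maximize $q(x)\big(\frac12|x_i'|-|x-x_i'|\big)$ on the ball $|x-x_i'|\le\frac12|x_i'|$. Then $q\le2q(x_i)$ on the ball of radius $c/q(x_i)$ about $x_i$. Rescaling so that $q(x_i)=1$ contradicts the previous paragraph. This proves the claim, and the interior estimates now apply uniformly to $g^\lambda$ on $D=\{\frac18<r<8\}$ as $\lambda\to\infty$.

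Let $z_\lambda:D\to\R^n$ be $g^\lambda$-harmonic and equal to $x$ on $\partial D$. The energy estimate gives $z_\lambda\to x$ in $H^1(D)$. On compact subsets all covariant derivatives of $z_\lambda$ are bounded. By interpolation, $z_\lambda\to x$ locally uniformly, and $\langle dz_\lambda^i,dz_\lambda^j\rangle_{g^\lambda}\to\delta^{ij}$ together with all covariant derivatives. By the formula for the Christoffel symbols in the coordinates $z_\lambda$, we get $\nabla^jz_\lambda\to0$ for $j\geq2$.

Patch the maps $\lambda z_\lambda(x/\lambda)$, for $\lambda=2^i$ large, with the partition of unity obtained by normalizing $\chi(|z_\lambda(x/\lambda)|)$. Here $\chi\geq0$ is a fixed cutoff supported in $(\frac12,2)$ and positive on $[\frac23,\frac32]$, and $z_\lambda$ is restricted to $\{\frac14<r<4\}$. After rescaling, consecutive maps differ by a quantity tending to zero with all covariant derivatives. The patched map $z$ therefore satisfies
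\begin{align*}
|z-x|/r\to0,\qquad\langle dz^i,dz^j\rangle_g\to\delta^{ij},\qquad r^{j-1}|\nabla^jz|\to0\quad(j\geq2).
\end{align*}
Near infinity it is a proper local diffeomorphism of degree one, hence a diffeomorphism. Each step of the construction is equivariant.
\end{proof}

The passage from curvature decay to coordinates goes back to \cite{BKN}. We include a proof, since we need the exact exponent.

\begin{lemma}\label{frame}
Let $g$ be ALE of order $0$, with $Rm=O(r^{-\tau-2})$ for some $\tau>0$. Then $g$ is ALE of order $\tau$, in $\Gamma$-equivariant coordinates $y$ with $|y|/|x|\to1$.
\end{lemma}

\begin{proof}
Put $t=\log r$. Choose a $g$-orthonormal coframe $e=(e^1,\dots,e^n)$ along one large sphere, and extend it by parallel transport along Euclidean rays. Its connection matrix is a family $\omega(t)$ of matrix-valued $1$-forms on $S^{n-1}$, and $\partial_t\omega=i_{\partial_t}F$, where $F$ is the curvature matrix. In the cylindrical metric, the derivatives of $F$ of order $j$ are bounded by $Ce^{-\tau t}$ as soon as those of $\omega$ of order less than $j$ are bounded. By induction, $\omega(t)$ converges at the rate $e^{-\tau t}$, with all derivatives, to a flat connection $\omega_\infty$. As the sphere is simply connected, a $t$-independent change of frame makes $\omega_\infty=0$. Then $\omega=O(r^{-\tau-1})$ in Cartesian components.

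Write $e=T(x)\,dx$. Then $T^\top T\to I$, and the equation $\nabla e=-\omega\otimes e$ gives $\partial T=o(r^{-1})$ and $de=O(r^{-\tau-1})$.

Let $K$ be the composition of the Green operator of $S^{n-1}$ with $d^*$. Since $n\geq4$, we have $dK+Kd=I$ on $1$-forms and $2$-forms on the sphere. Write $de=dt\wedge\alpha_1+\alpha_2$, with $\alpha_1,\alpha_2$ tangential, and set $\eta=K\alpha_2-(K\alpha_1)\,dt$. Then $d\eta=de$ and $\eta=O(r^{-\tau})$. Hence $e-\eta=dy$ for a map $y:E\to\R^n$, and $g=|dy|^2+O(r^{-\tau})$. Moreover $d(y-Tx)=o(1)$, so $y=Tx+o(r)$. The oscillation of $T$ on large spheres tends to zero. So near infinity $y$ is a proper local diffeomorphism of degree $\pm1$, and thus a diffeomorphism.

For $\gamma\in\Gamma$, the coframe $\gamma^*e$ is also radially parallel with $\omega_\infty=0$. So $\gamma^*e=\sigma(\gamma)e$ for a constant matrix $\sigma(\gamma)$; that is, $T(\gamma x)\gamma=\sigma(\gamma)T(x)$. After multiplying $e$ by a constant orthogonal matrix, we may assume that $T(x_i)\to I$ along some sequence $x_i\to\infty$. Then $T(\gamma x_i)\to I$ as well, and $\sigma(\gamma)=\gamma$. Since $K$ commutes with rotations, $dy$ is equivariant. Averaging $\gamma^{-1}\circ y\circ\gamma$ over $\Gamma$ changes $y$ by a constant and makes it equivariant.
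\end{proof}

\begin{lemma}\label{expand}
Let $0<s<s'<s''$ with $s'\notin\mathbb Z$. Suppose that $f=O(r^{-s})$ and $\Delta_0^Nf=O(r^{-s''-2N})$ on $E$. Then
\begin{align*}
f=\sum_{i\in\mathbb Z,\ s\le i<s'}f_i+O(r^{-s'}),
\end{align*}
where $f_i$ is homogeneous of degree $-i$ and $\Delta_0^Nf_i=0$.
\end{lemma}

\begin{proof}
On $\R^n\setminus\{0\}$, the operator $\Delta_0$ is an isomorphism between homogeneous weighted Sobolev spaces whenever the weight is not an integer \cite[Theorem 1.7]{Ba}. Apply this $N$ times to a cutoff of $\Delta_0^Nf$, and use interior estimates. We find $v=O(r^{-s'})$ with $\Delta_0^N(f-v)=0$ near infinity. Now expand $f-v$ in spherical harmonics. In degree $\ell$ the indicial roots are $\ell+2j$ and $2-n-\ell+2j$, for $0\le j<N$. The negative roots are simple, so a decaying solution contains no logarithms, and the expansion follows.
\end{proof}

\section{Improved ALE order}\label{order}
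Here we prove Theorems \ref{main} and \ref{bachthm}.

\subsection{Blowing down the curvature}
With Theorem \ref{conf} in mind, we consider a metric which is ALE of order $0$ and satisfies
\begin{align}\label{pert}
R=0,\qquad\Delta^kRic=\sum_{j<2k}b_j*\nabla^jRm,\qquad b_j=o(r^{j-2k}),
\end{align}
where $1\le k<\frac n2$. The system \eqref{system} has this form. By \eqref{lich}, the Cartesian components of the curvature solve a linear system
\begin{align}\label{linsys}
\Delta_0^{k+1}Rm=\sum_{j\le2k+2}b_j'*\partial^jRm,\qquad b_j'=o(r^{j-2k-2}).
\end{align}
Define
\begin{align*}
\beta=\sup\{s: r^s|Rm|\text{ is bounded near infinity}\}\in[2,\infty].
\end{align*}
Interior estimates for \eqref{linsys} show that $Rm=O(r^{-s})$, with all derivatives, for each $s<\beta$.

\begin{proposition}\label{blowdown}
If $\beta<\infty$, there are $\lambda_i\to\infty$ and positive $\epsilon_i\to0$ such that $\epsilon_i^{-1}Rm(g^{\lambda_i})$ converges smoothly on compact subsets of $\R^n\setminus\{0\}$ to a nonzero curvature field $\cR$ of degree $-\beta$ with $\Delta_0^kP=0$. Consequently $\beta\geq n-2k+2$.
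\end{proposition}

\begin{proof}
The function $f(t)=\beta t+\log\max_{r=e^t}|Rm|$ satisfies $\limsup f(t)/t=0$. Take $t_i$ from Lemma \ref{peaks}, and set $\lambda_i=e^{t_i}$ and $\epsilon_i=\lambda_i^2\max_{r=\lambda_i}|Rm|$. Then $\epsilon_i\to0$, and
\begin{align*}
\epsilon_i^{-1}|Rm(g^{\lambda_i})|\le r^{-\beta}e^{|\log r|/i},
\end{align*}
with equality somewhere on the unit sphere. The metrics $g^{\lambda_i}$ converge smoothly to the Euclidean metric, and the rescaled coefficients in \eqref{pert} and \eqref{linsys} tend to zero. By interior estimates, a subsequence of $\epsilon_i^{-1}Rm(g^{\lambda_i})$ converges smoothly to some $\cR\ne0$. The limit satisfies the second Bianchi identity, has zero scalar contraction, and obeys
\begin{align*}
\Delta_0^kP=0,\qquad\Delta_0^{k+1}\cR=0,\qquad|\cR|\le r^{-\beta}.
\end{align*}
Each spherical harmonic coefficient of $\cR$ is a finite combination of functions $r^s$ and $r^s\log r$ with $s$ real. Being bounded by $Cr^{-\beta}$ on all of $(0,\infty)$, it is a multiple of $r^{-\beta}$. Hence $\cR$ is homogeneous.

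The last assertion is trivial if $\beta\geq n$, and follows from Proposition \ref{modes} otherwise.
\end{proof}

\begin{lemma}\label{endpoint}
Suppose that $b_j=O(r^{j-2k-\epsilon})$ in \eqref{pert} for some $\epsilon>0$. If $N$ is an integer with $3\le N\le\beta$, then $Rm=O(r^{-N})$ and $g$ is ALE of order $N-2$. The assumption on the $b_j$ holds for the system \eqref{system}.
\end{lemma}

\begin{proof}
Since $\beta>2$, Lemma \ref{frame} provides coordinates of positive order. In these, \eqref{linsys} holds with $b_j'=O(r^{j-2k-2-\epsilon'})$ for some $\epsilon'\in(0,1)$. Apply Lemma \ref{expand} to $Rm$ and the operator $\Delta_0^{k+1}$, with $s=N-\epsilon'/2$ and $N<s'<s''=N+\epsilon'/2$. This gives $Rm=O(r^{-N})$, and Lemma \ref{frame} gives the order $N-2$. For \eqref{system}, every term of $b_j$ contains a curvature factor, and $\beta>2$ supplies the extra decay.
\end{proof}

Lemmas \ref{c0} and \ref{endpoint} and Proposition \ref{blowdown} have the following consequence. For $n\geq4$, it extends \cite[Theorem 1.4]{AV} to $C^0$-ALE metrics and to the case $n=2k+1$.

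\begin{corollary}\label{avcor}
If $1\le k<\frac n2$, a $C^0$-ALE solution of \eqref{system} is ALE of order $n-2k$.
\end{corollary}

\subsection{The case $k\geq2$}

\begin{theorem}\label{general}
Let $k\geq2$ and $n>2k+2$. Let $g$ be scalar-flat and $\Omega^{(k)}$-flat on $E$, with $g_{ij}\to\delta_{ij}$ uniformly. Let $G\supset\Gamma$ be the group of orthogonal maps preserving $g$. Then $E/\Gamma$ is ALE of order
\begin{align*}
\tau_G=\min\big\{\,n-2k-2+d(G),\ n-2\lfloor k/2\rfloor\,\big\}.
\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{c0} we may assume that $g$ is ALE of order $0$ and still $G$-invariant. By Lemma \ref{endpoint} it suffices to prove that $\beta\geq\tau_G+2$.

Suppose that $\beta<\tau_G+2$, and let $\cR$ be the field given by Proposition \ref{blowdown}. It is $G$-invariant. We have $\beta<n$ because $k\geq2$, and $\beta+2k-n<d(G)$. So Proposition~\ref{modes} gives $P\ne0$ and $Px=0$. The number $\tau=\beta-2$ satisfies $n-2k\le\tau<n-2\lfloor k/2\rfloor$. Thus $Q_k(P)\ne0$ by Proposition \ref{positive}.

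On the other hand, each $g^{\lambda_i}$ is scalar-flat and $\Omega^{(k)}$-flat. Divide the identity of Proposition \ref{divprop} for $g^{\lambda_i}$ by $\epsilon_i^2$. On compact sets the terms $\cN_3$ are bounded by $C\epsilon_i^3$, so in the limit $Q_k(P)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $k\geq2$ we have $n-2\lfloor k/2\rfloor\geq n-2k+2$. If $|\Gamma|$ is even, then $\Gamma$ contains an involution with no nonzero fixed vector, which must be $-I$. All three statements now follow from Theorem \ref{general} and Lemma \ref{poly}.
\end{proof}

\subsection{The Bach-flat case}

\begin{proof}[Proof of Theorem \ref{bachthm}]
By Corollary \ref{avcor} there are coordinates of order $n-2$. In them $Rm=O(r^{-n})$ and $\Delta_0^2Rm=O(r^{-2n-2})$. Since $2n-2>n+2$, Lemma \ref{expand} gives
\begin{align}\label{twoterms}
Rm=\cR_n+\cR_{n+1}+O(r^{-n-2}),
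\end{align}
with $\cR_s$ homogeneous of degree $-s$. Comparing degrees in the Bianchi identity and in $R=0$ shows that each $\cR_s$ is a curvature field. Let $P_s$ be its Schouten tensor.

By \eqref{divbach}, $A^{jl}C_{jli}=0$. Taking the divergence of this, and using \eqref{bach} and $B=0$, we find
\begin{align*}
\tfrac12|C|^2=A^{jl}A^{pq}W_{jplq}.
\end{align*}
Hence $r^{3n/2}|C|$ is bounded. As $3n/2>n+2$, the terms of degrees $-n-1$ and $-n-2$ in $C$ vanish. So $\partial_i(P_s)_{jl}$ is totally symmetric for $s=n,n+1$. By Euler's formula,
\begin{align*}
P_s=\partial^2\phi_s,\qquad\phi_s=\frac{P_s(x,x)}{(s-1)(s-2)} .
\end{align*}
Each $\phi_s$ is $\Gamma$-invariant, homogeneous of degree $2-s$, and harmonic because $\tr P_s=0$. Thus $\phi=\phi_n+\phi_{n+1}=a_0r^{2-n}+\langle b_0,x\rangle r^{-n}$.

Let $\hat g=e^{2\phi}g$. Its Schouten tensor is
\begin{align*}
\hat A=A-\nabla^2\phi+d\phi\otimes d\phi-\tfrac12|d\phi|^2g=O(r^{-n-2}).
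\end{align*}
The curvature of $\hat g$ again has an expansion of the form \eqref{twoterms}, and its two leading terms are now curvature fields with zero Schouten tensor. They vanish by Lemma \ref{ricflat}. By Lemma \ref{frame}, $\hat g$ is ALE of order $n$ in some equivariant coordinates $y$.

In both coordinate systems the Christoffel symbols of $\hat g$ are $O(r^{1-n})$. Their transformation law gives $\partial^2y=O(r^{1-n})$, so $y$ differs from a Euclidean motion of $x$ by $O(r^{3-n})$. Rewriting $g=e^{-2\phi}\hat g$ in terms of $y$ yields \eqref{bachexp}. The vector $b$ is fixed by $\Gamma$, so it vanishes if $\Gamma$ is nontrivial.
\end{proof}

\section{Removing the scalar-flat condition}

\begin{lemma}\label{yamabe}
Let $g$ be ALE of order $0$. Near infinity there is a $\Gamma$-invariant function $w$ such that $\hat g=e^{2w}g$ is scalar-flat and ALE of order $0$, with $dw=o(r^{-1})$ in the ALE coordinates of $\hat g$. If $g$ has positive order, we can arrange that $dw=O(r^{-1-\epsilon})$ for some $\epsilon>0$.
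\end{lemma}

\begin{proof}
Let $L_g=\Delta-\frac{n-2}{4(n-1)}R$. We have $L_g(r^{-1})=(3-n+o(1))r^{-3}<0$ for $r\geq r_1$, with $r_1$ large. So in this region the maximum principle applies to $rv$ whenever $L_gv=0$.

Solve $L_gv_i=0$ on $\{r_1\le r\le i\}$, with boundary values $0$ on the inner sphere and $1$ on the outer sphere. Then $v_i$ is $\Gamma$-invariant and positive in the interior, and $s\max_{r=s}v_i$ is nondecreasing in $s$. Normalize $v_i$ at a fixed point. By the Harnack inequality, a subsequence converges to a positive solution $v$ on $\{r>r_1\}$ with the same monotonicity.

For any $\lambda_i\to\infty$, the functions $v(\lambda_ix)/\max_{r=\lambda_i}v$ subconverge smoothly to a positive harmonic function on $\R^n\setminus\{0\}$. By B\^ocher's theorem it is $c_1+c_2r^{2-n}$, and the monotonicity forces $c_2=0$. Hence $w=\frac2{n-2}\log v$ satisfies $dw=o(r^{-1})$, and $\hat g=e^{2w}g$ is scalar-flat.

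Let $\bar w(r)$ be the spherical mean of $w$, and put $y=e^{\bar w(r)}x$. Then $w-\bar w=o(1)$, $\log|y|/\log r\to1$, and $dy=e^{\bar w}(I+o(1))\,dx$. In the coordinates $y$, the metric $\hat g$ is therefore ALE of order $0$, and $dw=o(|y|^{-1})$.

Suppose now that the coordinates $x$ have positive order. Since $\log v/\log r\to0$, we have $\partial v=O(r^{-s})$ for all $s<1$, and $\Delta_0\partial v=O(r^{-s''-2})$ for some $s''>1$. No nonzero harmonic function is homogeneous of degree $-1$, as $n\geq4$. So Lemma \ref{expand} gives $\partial v=O(r^{-1-\epsilon})$, and $v=c+O(r^{-\epsilon})$. The constant $c$ is positive, again because $\log v/\log r\to0$. Thus $dw=O(r^{-1-\epsilon})$, and $|y|$ is comparable to $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conf}]
The scalar-flat case is Corollary \ref{avcor}. In general, take $\hat g$ from Lemma \ref{yamabe}. If $n=2k+2$, then $\hat g$ is obstruction-flat by conformal invariance, and Corollary \ref{avcor} applies again.

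Otherwise we use the conformal transformation law \cite[Proposition 6.5]{FG}; see also \cite[Section 2]{Gr}. It involves only first derivatives of the conformal factor, and has the form
\begin{align*}
e^{-2kw}\Omega^{(k)}(g)=\Omega^{(k)}(\hat g)+\sum_{i\geq1}(dw)^{\otimes i}*T_i ,
\end{align*}
where $T_i$ is an expression $\cN_1$ of weight $2k+2-i$ in the curvature of $\hat g$. The left side vanishes and $dw=o(r^{-1})$, so $\hat g$ satisfies \eqref{pert}. By Proposition \ref{blowdown} and Lemma \ref{frame}, $\hat g$ is ALE of every order less than $n-2k$. If $g$ has positive order, then $dw=O(r^{-1-\epsilon})$. Together with $\beta>2$, this verifies the hypothesis of Lemma \ref{endpoint}, which gives the order $n-2k$.
\end{proof}

\appendix
\section{P\'olya peaks}
We use the following elementary form of the existence of P\'olya peaks; compare \cite{DS}.

\begin{lemma}\label{peaks}
Let $f:[t_0,\infty)\to[-\infty,\infty)$ be continuous, with $\limsup_{t\to\infty}f(t)/t=0$. Then there are $t_i\to\infty$ such that $f(t_i)>-\infty$ and
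\begin{align*}
f(t)\le f(t_i)+|t-t_i|/i\qquad\text{for all }t\geq t_0 .
\end{align*}
\end{lemma}

\begin{proof}
Fix $i$. There are arbitrarily large $T$ with $f(T)>-T/(2i)$. The function $f(t)-|t-T|/i$ tends to $-\infty$ as $t\to\infty$, so it attains its maximum at some point $t_i$. This maximum exceeds $-T/(2i)$. On $[t_0,t_0+i]$ the function is at most $C_i-T/i$, with $C_i$ independent of $T$. Hence $t_i>t_0+i$ if $T$ is large. Finally,
\begin{align*}
f(t)-f(t_i)\le\big(|t-T|-|t_i-T|\big)/i\le|t-t_i|/i
\end{align*}
for every $t\geq t_0$.
\end{proof}

\end{document}
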